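\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\RE}{Re}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}

\begin{document}

\title{Cusps of arithmetic orbifolds\\ from one congruence subgroup}
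\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of McReynolds' classification of the cusp cross-sections of arithmetic real, complex, and quaternionic hyperbolic orbifolds. A cusp group is realized in one step, by multiplying it by a principal congruence subgroup of explicit level, and the resulting lattice is torsion free. The proof uses neither subgroup separability nor the classification of arithmetic lattices. It also shows that the quaternionic condition is always satisfied.
\end{abstract}

\section{Introduction and main results}

\subsection{Geometric bounding}

Removing the cusps from a finite volume hyperbolic manifold leaves a compact manifold with flat boundary. Farrell and Zdravkovska \cite{FZ} asked whether every flat manifold is the whole of such a boundary. Long and Reid showed that this fails \cite{LR00}, but that every flat manifold is a cusp cross-section of an arithmetic orbifold if other cusps are allowed \cite{LR02}. For complex and quaternionic hyperbolic orbifolds the cross-sections are almost flat, and McReynolds \cite{M04,M06} gave a criterion for which ones occur in the arithmetic case. This criterion is our subject.

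\subsection{Classifying cusp cross-sections}

Let $X$ be $\R$, $\C$, or $\HH$, let $\ell=\dim_\R X$, and let $n\ge2$. The almost flat manifolds modelled on the $X$--Heisenberg group $\mathfrak N_{\ell n-1}(X)$ are its quotients by almost Bieberbach groups, or \emph{AB-groups}. An AB-group is \emph{arithmetically admissible} if it is isomorphic to the stabilizer $\triangle_v(\La)$ of a cusp $v$ of an arithmetic lattice $\La<\Isom(\Hy^n_X)$.

A $\Q$--form $D$ of the algebra $X$ is $\Q$, an imaginary quadratic field, or a ramified (that is, definite) quaternion algebra over $\Q$, according as $X=\R$, $\C$, or $\HH$. An AB-group is \emph{$D$--arithmetic} if it is isomorphic to an arithmetic subgroup of a unitary affine group defined over $D$. Section \ref{S:Prelim} has the full definitions.

\begin{thm}[Cusp classification theorem]\label{T:Main}
For an AB-group $\Ga$ modelled on $\mathfrak N_{\ell n-1}(X)$, the following are equivalent.
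\begin{description}
\item[(a)] $\Ga$ is arithmetically admissible.
\item[(b)] $\Ga$ is $D$--arithmetic for some $\Q$--form $D$ of $X$.
\item[(c)] $\Ga\cong\triangle_v(\La)$ for a cusp $v$ of a torsion free arithmetic lattice $\La<\Isom(\Hy^n_X)$.
\end{description}
When $X=\R$ or $\HH$, every AB-group satisfies these conditions.
\end{thm}

Isomorphic AB-groups have diffeomorphic quotients \cite[Ch.~2]{Dek}, so this classifies the cross-sections smoothly. The equivalence of (a) and (b) is the cusp classification theorem of \cite[Thm.~4.3.2]{M06} and \cite[Thm.~5.4]{M04}. Its real case is due to Long and Reid, and (c) was added in \cite{M09}.

The last sentence appears to be new for $X=\HH$. It contradicts \cite[Thm.~1.2.1(b)]{M06}, which asserts that there are inadmissible quaternionic groups. In Section \ref{S:Examples} we show that the example behind that assertion does not exist. We also recover the complex obstruction \cite[Thm.~1.2.1(a)]{M06}, which is correct.

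\subsection{Earlier proofs}

In \cite{M06}, the necessity of (b) rests on the description of all noncocompact arithmetic lattices, which in the complex case is drawn from Tits' classification. Sufficiency rests on the Borel subgroup separability theorem. That in turn uses Chevalley's theorem on line stabilizers, Chahal's congruence subgroup theorem, and Mal'cev's separability theorem. The removal of torsion in \cite{M09} uses separability again, along with Jordan decompositions in $p$--adic closures or a theorem of Kropholler and Wilson on profinite completions. The recent refinements \cite{MS,PS} obtain their manifolds from these results.

The proof below needs none of this. For sufficiency we take $\La=\Ga\,G(m)$, with $G(m)$ a principal congruence subgroup. Every element of $G(m)$ that fixes the cusp is a Heisenberg translation, and the binomial formula shows that its roots of small order lie in $\Ga$. This one fact both identifies the cusp group and excludes torsion. For necessity we read $D$ off the cusp, as the algebra of scalars preserving the rational span of the horizontal translations.

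Several ingredients come from earlier work. The closest argument is that of Long and Reid \cite[\S3]{LR02}, who add a hyperbolic plane to an invariant form and separate real translation groups by reducing modulo integers. Subgroups of the shape $\Ga\,G(m)$ occur in \cite{M06,M09}. Lemma \ref{L:Trace} is the familiar trace argument behind the lemmas of Minkowski and Selberg, and a version of it is applied to unipotent groups in \cite[\S4.6]{M06}. The splitting in Lemma \ref{L:Rational} is standard for AB-groups \cite[Ch.~3]{Dek}, and Kronecker's theorem is a standard means of discarding compact factors.

\subsection{Peripheral subgroup separability}

Although Theorem \ref{T:Main} no longer depends on it, the separability theorem \cite[Thm.~1.3.1]{M06} has other uses. Section \ref{S:Sep} proves it in the following form.

\begin{thm}[Borel subgroup separability theorem]\label{T:Borel}
Let $\OO$ be the ring of integers of a number field $k$. Every virtually solvable subgroup of $\GL(d;\OO)$ is closed in the congruence topology. In particular, if $\mathbf B$ is a Borel subgroup of a linear $k$--algebraic group $\mathbf G$, then every subgroup of $\mathbf B(\OO)$ is separable in $\mathbf G(\OO)$.
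\end{thm}

In this form the theorem is classical \cite[Ch.~4]{Seg}, and that section only shortens the route to it.

\section{Preliminaries}\label{S:Prelim}

\subsection{Unitary affine groups}

Scalars act on the right, and hermitian forms are linear in the second variable. Let $h$ be a positive definite hermitian form on $W=X^{n-1}$. The Heisenberg group $N=\mathfrak N_{\ell n-1}(X)$ is $W\oplus\Ima X$ with the product
\begin{equation}\label{E:Law}
(\xi,t)(\eta,s)=(\xi+\eta,\;t+s+\Ima h(\xi,\eta)).
\end{equation}
These are exponential coordinates, so automorphisms of $N$ are linear in them.

Let $M$ be the group of $\R$--linear maps $A$ of $W$ such that $h(A\xi,A\eta)=\alpha_A(h(\xi,\eta))$ for some $\R$--algebra automorphism $\alpha_A$ of $X$. It acts on $N$ by $(\xi,t)\mapsto(A\xi,\alpha_A t)$, and is a maximal compact subgroup of $\Aut(N)$ (see \cite{Pan} for $X=\HH$). The \emph{unitary affine group} of $h$ is $U=N\rtimes M$.

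An \emph{AB-group} is a torsion free subgroup $\Ga$ of $N\rtimes\Aut(N)$ such that $\Ga\cap N$ is a lattice in $N$ and has finite index in $\Ga$. Its \emph{holonomy} $\theta=\Ga/(\Ga\cap N)$ is a finite subgroup of $\Aut(N)$. After a conjugation we may therefore assume that $\Ga<U$.

\subsection{$X$--hyperbolic geometry}

Give $V=X\oplus W\oplus X$ the form of signature $(n,1)$
\[ H\big((a,\eta,b),(a',\eta',b')\big)=\bar ab'+h(\eta,\eta')+\bar ba'. \]
Its negative lines make up $\Hy^n_X$; see \cite{CG}. Let $G$ be the group of $\R$--linear maps $g$ of $V$ such that $H(gx,gy)=\alpha_g(H(x,y))$ for some $\R$--algebra automorphism $\alpha_g$ of $X$. Such a map satisfies $g(xa)=g(x)\alpha_g(a)$. The group $G$ acts properly and isometrically on $\Hy^n_X$.

We embed $U$ in $G$ by letting $A\in M$ act as $(\alpha_A,A,\alpha_A)$ and $(\xi,t)\in N$ as
\begin{equation}\label{E:Matrix}
\begin{pmatrix}1&-h(\xi,\cdot)&-\frac12h(\xi,\xi)-t\\0&1&\xi\\0&0&1\end{pmatrix}.
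\end{equation}
Let $v$ be the null line spanned by $(1,0,0)$. Then $N$ consists of the elements of $G$ that preserve the flag $v\subset v^\perp\subset V$ and act trivially on its three quotients. The group $U$ maps isomorphically onto the group of isometries preserving each horosphere at $v$.

A lattice $\La<\Isom(\Hy^n_X)$ has a \emph{cusp} at $v$ if $\La\cap N\neq1$. In that case its stabilizer $\triangle_v(\La)$ lies in $U$ and meets $N$ in a lattice of finite index \cite{GR}. The cusp cross-section is $N/\triangle_v(\La)$. Any cusp can be moved to $v$ by an isometry.

\subsection{Arithmetic groups}

A \emph{$\Q$--form} of a real vector space or algebra is a $\Q$--subspace or subalgebra whose $\Q$--bases are $\R$--bases. We use the following theorem of Mal'cev \cite[\S5.1]{CorG}: the $\Q$--span of a lattice of $N$ is a $\Q$--form of the Lie algebra of $N$, and two lattices with the same span are commensurable.

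Let $D$ be a $\Q$--form of $X$. We say that $U$ is \emph{defined over $D$} when we are given a $\Q$--form $W_\Q$ of $W$ with $W_\Q D=W_\Q$ and $h(W_\Q,W_\Q)\subset D$. Put $V_\Q=D\oplus W_\Q\oplus D$. Its stabilizer in $U$ is
\[ U(\Q)=N(\Q)\rtimes M(\Q),\qquad N(\Q)=W_\Q\oplus\Ima D,\quad M(\Q)=\{A\in M:AW_\Q=W_\Q\}. \]
For a $\Z$--lattice $L$ spanning $V_\Q$, let $G(L)$ be its stabilizer in $G$, and put $U(\Z)=U\cap G(L)$. Up to commensurability this does not depend on $L$. The \emph{arithmetic subgroups} of $U$ are the subgroups of $U(\Q)$ commensurable with $U(\Z)$. By (\ref{E:Matrix}), $N\cap U(\Z)$ is a lattice of $N$ spanning $N(\Q)$, and it has finite index in $U(\Z)$ because $M$ is compact. By Mal'cev's theorem, every AB-group contained in $U(\Q)$ is thus an arithmetic subgroup.

A lattice in $\Isom(\Hy^n_X)$ is \emph{arithmetic} if it is commensurable with $\psi(\mathbf G(\Z))$, where $\mathbf G$ is a semisimple $\Q$--group and $\psi\colon\mathbf G(\R)\to\Isom(\Hy^n_X)$ has compact kernel and image of finite index. By Borel and Harish-Chandra \cite{BHC}, $\psi(\mathbf G(\Z))$ is always a lattice. The image of $G(L)$ is discrete and contains the lattice obtained from $\mathbf G=\SU(H)$. Hence it is an arithmetic lattice.

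\section{Congruence subgroups with a prescribed cusp}\label{S:Suff}

Let $U$ be defined over $D$, and let $\Ga$ be a torsion free arithmetic subgroup of $U$. A lattice spanning $V_\Q$ has only finitely many $\Ga$--translates, and their sum is a $\Ga$--invariant lattice $L$. Since $\Ga\cap N$ has finite index in $G(L)\cap N$, there is an $r\geq1$ such that $u^r\in\Ga$ for every $u\in G(L)\cap N$. Set
\[ d=\dim_\R V,\qquad m=2r\,(d+1)!,\qquad G(m)=\{g\in G(L):(g-1)L\subset mL\}. \]
The subgroup $G(m)$ is normal and of finite index in $G(L)$. We view elements of $G(L)$ as integral $d\times d$ matrices.

\begin{prop}\label{P:Cusp}
The group $\La=\Ga\,G(m)$ is a torsion free arithmetic lattice in $\Isom(\Hy^n_X)$, and $\triangle_v(\La)=\Ga$.
\end{prop}

The proof takes two lemmas.

\begin{lemma}\label{L:Trace}
Suppose that $g\in G(L)$ is congruent modulo $m$ to a unipotent matrix and that all its eigenvalues have modulus one. Then $g$ is unipotent.
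\end{lemma}

\begin{proof}
The trace of $g$ is congruent to $d$ modulo $m$ and lies in $[-d,d]$. As $m>2d$, it equals $d$. So every eigenvalue is $1$.
\end{proof}

\begin{lemma}\label{L:Root}
If $g\in G(m)$ fixes $v$, then $g\in N$. Moreover, for each integer $1\le p\le d+1$, its unique $p$th root in $N$ belongs to $\Ga$.
\end{lemma}

\begin{proof}
On $v$ the map $g$ has the form $a\mapsto\lambda\alpha_g(a)$. It preserves the lattice $L\cap v$, so $|\lambda|=1$. Thus $g$ acts orthogonally on $v$, and hence on the dual space $V/v^\perp$. It also acts orthogonally on $v^\perp/v=W$. By Lemma \ref{L:Trace} it is unipotent. These three orthogonal actions are then trivial, so $g=(\xi,t)\in N$.

Put $x=g-1$. By (\ref{E:Matrix}), the element $g^s=(s\xi,st)$ of $N$ equals $1+sx+\binom s2x^2$ for every real $s$. With $q=rp$ this gives
\[ g^{1/q}=1+\frac xq+\frac{(1-q)x^2}{2q^2}. \]
The entries of $x$ are divisible by $m$, and so by $2q$. Hence $g^{1/q}$ is an integral unipotent matrix and lies in $G(L)\cap N$. Therefore $g^{1/p}=(g^{1/q})^r\in\Ga$.
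\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Cusp}]
Suppose that $\gamma g$ fixes $v$, where $\gamma\in\Ga$ and $g\in G(m)$. Then $g$ fixes $v$, and Lemma \ref{L:Root} with $p=1$ gives $g\in\Ga$. So the stabilizer of $v$ in $\La$ is $\Ga$.

Now suppose that $g\in\La$ has prime order $p$. The $p$th cyclotomic polynomial divides its characteristic polynomial, so $p\le d+1$. Choose $\gamma\in\Ga$ congruent to $g$ modulo $m$. Then $\gamma^p$ lies in $G(m)$ and fixes $v$. By Lemma \ref{L:Root}, $\gamma^p=u^p$ for some $u\in\Ga\cap N$. Roots in $N$ are unique, so $\gamma$ commutes with $u$, and $(\gamma u^{-1})^p=1$. Since $\Ga$ is torsion free, $\gamma=u$. Lemma \ref{L:Trace} now shows that $g$ is unipotent, which is impossible for an element of order $p$.

Thus $\La$ is torsion free. Being discrete, it meets the compact kernel of $G\to\Isom(\Hy^n_X)$ trivially. It has finite index in $G(L)$, so it is an arithmetic lattice.
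\end{proof}

\section{A necessary and sufficient condition for admissibility}\label{S:Nec}

Let $\Ga<U$ be an AB-group with holonomy $\theta<M$. Write $N_\Ga$ for the $\Q$--span of $\Ga\cap N$. It is a subgroup of $N$ normalized by $\Ga$. Let $Z=N_\Ga\cap\Ima X$, and let $W_\Ga\cong N_\Ga/Z$ be the projection of $N_\Ga$ to $W$. Taking commutators shows that
\begin{equation}\label{E:Comm}
\Ima h(W_\Ga,W_\Ga)\subset Z.
\end{equation}
The left side spans $\Ima X$ over $\R$. Hence $Z$ and $W_\Ga$ are $\Q$--forms of $\Ima X$ and $W$, and both are $\theta$--invariant. Define
\[ D_\Ga=\{a\in X:W_\Ga\,a\subset W_\Ga\}. \]
This is a $\Q$--algebra. It lies in the $\Q$--form $\End_\Q(W_\Ga)$ of $\End_\R(W)$, so it is a $\Q$--form of $X$ as soon as it spans $X$ over $\R$.

\begin{lemma}\label{L:Rational}
If $D=D_\Ga$ spans $X$, then $\Ga$ is $D$--arithmetic.
\end{lemma}

\begin{proof}
We first arrange that $h$ is $D$--valued on $W_\Ga$ and that $Z=\Ima D$. If $X=\R$, replace $h$ by the $\theta$--average of a positive definite form that is rational on $W_\Ga$.

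If $X\ne\R$, fix a nonzero $\xi_0\in W_\Ga$. For $a\in\Ima D$ we have $h(\xi_0,\xi_0)a=\Ima h(\xi_0,\xi_0a)\in Z$. Comparing dimensions gives $Z=h(\xi_0,\xi_0)\Ima D$. After rescaling $h$ and the central coordinate by the same factor, $Z=\Ima D$. Now let $\xi,\eta\in W_\Ga$. By (\ref{E:Comm}), $h(\xi,\eta)=s+t$ with $s\in\R$ and $t\in\Ima D$. For any nonzero $a\in\Ima D$,
\[ sa=\Ima h(\xi,\eta a)-\Ima(ta)\in D. \]
So $s\in\Q$ and $h(\xi,\eta)\in D$.

In both cases $W_\Q=W_\Ga$ defines $U$ over $D$, with $N(\Q)=W_\Ga\oplus Z$ and $\theta<M(\Q)$. It remains to move $\Ga$ into $U(\Q)$.

The group $E=N_\Ga\Ga$ is an extension of $\theta$ by $N_\Ga$. The second cohomology of a finite group with coefficients in a $\Q$--vector space vanishes. Applying this to $N_\Ga/Z$ and then to $Z$ gives $E=N_\Ga\rtimes F$ with $F\cong\theta$. The group $F$ acts linearly on $N_\Ga$, and induces the given actions of $\theta$ on $W_\Ga$ and $Z$. An $F$--invariant complement to $Z$ yields an equivariant linear isomorphism $N_\Ga\to W_\Ga\oplus Z$ that induces the identity on $Z$ and on $W_\Ga$. Such a map respects (\ref{E:Law}), and so extends to an automorphism of $N$. We obtain an isomorphism $E\cong N(\Q)\rtimes\theta$ that carries $\Ga$ to an AB-group in $U(\Q)$.
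\end{proof}

\begin{lemma}\label{L:Span}
The algebra $D_\Ga$ spans $X$ if $X=\R$ or $\HH$. It also spans $X$ if $X=\C$ and $\Ga=\triangle_v(\La)$ for an arithmetic lattice $\La$.
\end{lemma}

\begin{proof}
For $X=\R$ there is nothing to prove.

Let $X=\HH$, and consider the dual $\Q$--forms
\[ Z^*=\{\lambda\in\Ima\HH:\RE(Z\lambda)\subset\Q\},\qquad W^*=\{\eta\in W:\RE h(W_\Ga,\eta)\subset\Q\}. \]
For $\xi,\eta\in W_\Ga$ and $\lambda\in Z^*$, (\ref{E:Comm}) gives
\[ \RE h(\xi,\eta\lambda)=\RE\big((\Ima h(\xi,\eta))\lambda\big)\in\Q. \]
So $W_\Ga\lambda\subset W^*$, and equality holds for $\lambda\neq0$ by dimension. Hence $\lambda\mu^{-1}\in D_\Ga$ for all nonzero $\lambda,\mu\in Z^*$. These elements span $\HH$, because products of two imaginary quaternions do.

Let $X=\C$, and take $\mathbf G$ and $\psi$ from the definition of arithmeticity. The Lie algebra of $\mathbf G(\R)$ is defined over $\Q$. It equals $\mathfrak{su}(n,1)\oplus\mathfrak k$, where $\mathfrak k$ is the Lie algebra of the compact group $\ker\psi$.

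Given $u\in\Ga\cap N$, choose $g\in\mathbf G(\Z)$ with $\psi(g)$ a positive power of $u$. Then $\Ad g$ preserves a rational lattice, is unipotent on $\mathfrak{su}(n,1)$, and is orthogonal on $\mathfrak k$. By Kronecker's theorem its eigenvalues are roots of unity. So some power of $\Ad g$ is trivial on $\mathfrak k$, and equals $\exp(j\ad\log u)$ for an integer $j\ge1$. The logarithm of a rational unipotent matrix is rational, and $\ad$ is injective, so $\log u$ is rational. Thus the Lie algebra $\mathfrak n$ of $N$ is a rational subalgebra whose rational points are $N_\Ga$.

The normalizer of $\mathfrak n$ is $\mathfrak n\oplus\mathfrak u(n-1)\oplus\R\oplus\mathfrak k$. It acts on $\mathfrak n/[\mathfrak n,\mathfrak n]=W$ with image $\mathfrak u(n-1)\oplus\R\cdot\mathrm{id}$, and the center of this image is $\C\cdot\mathrm{id}$. Normalizers, images and centers are all found by linear algebra over $\Q$. Hence $\C\cdot\mathrm{id}$ is spanned by its intersection with $\End_\Q(W_\Ga)$, and this intersection is $D_\Ga$.
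\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Proposition \ref{P:Cusp} shows that (b) implies (c), and (c) plainly implies (a). If (a) holds, identify $\Ga$ with $\triangle_v(\La)<U$. Lemmas \ref{L:Span} and \ref{L:Rational} then give (b). For $X=\R$ or $\HH$, the same two lemmas give (b) with no hypothesis on $\Ga$.
\end{proof}

\begin{rem}
One could define $D$--arithmeticity by asking only that $\Ga<U$ be commensurable with $U(\Z)$, without requiring $\Ga<U(\Q)$. Then $W_\Ga=W_\Q$ and $D_\Ga=D$, so by Lemma \ref{L:Rational} the two definitions agree.
\end{rem}

\section{Separable subgroups}\label{S:Sep}

This section proves Theorem \ref{T:Borel} and is independent of the others. The \emph{congruence topology} on $\GL(d;\OO)$, $\OO^\times$, or $\OO$ has the kernels of reduction modulo the positive integers as basic neighborhoods of the identity.

\begin{lemma}\label{L:Ext}
Let $T<\GL(d;\OO)$, and let $\pi\colon T\to A$ be a continuous homomorphism. If all subgroups of $A$ are closed in $A$ and all subgroups of $\ker\pi$ are closed in $T$, then all subgroups of $T$ are closed in $T$.
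\end{lemma}

\begin{proof}
Let $g\in T$ lie in the closure of a subgroup $S$. Let $S(m)$ be the kernel of reduction modulo $m$ on $S$, and choose $s\in S$ with $s\equiv g \bmod m$. Then $s^{-1}g$ lies in the closure of $S(m)$, so $\pi(s^{-1}g)$ lies in the closed group $\pi(S(m))$. Correcting $s$ by an element of $S(m)$, we find $s_m\in S$ with $s_m\equiv g\bmod m$ and $\pi(s_m)=\pi(g)$. The elements $s_1^{-1}s_{m!}$ of the closed group $S\cap\ker\pi$ converge to $s_1^{-1}g$. Hence $g\in S$.
\end{proof}

The next lemma is due to Chevalley \cite{Che}. We include a proof for completeness. Its second paragraph is a known argument for Schinzel's theorem on abelian radical extensions; compare \cite{Len}.

\begin{lemma}\label{L:Units}
For each $r\geq1$ there is an $m$ such that every unit of $\OO$ congruent to $1$ modulo $m$ is the $r$th power of a unit.
\end{lemma}

\begin{proof}
We may assume that $|(\OO/3\OO)^\times|$ divides $r$. Let $w$ be the number of roots of unity in $k$, and put $q=rw$ and $K_0=k(\mu_q)$. Let $K$ be generated over $K_0$ by the $q$th roots of all units of $\OO$. It is a finite Galois extension, by Dirichlet's theorem. By Chebotarev's theorem, each $\sigma\in\Gal(K/K_0)$ preserves some prime $\mathfrak P_\sigma$ of $K$ not dividing $q$. Let $m$ be a positive multiple of $3$ lying in every $\mathfrak P_\sigma$, and let $x\equiv1\bmod m$ be a unit. For each $\sigma$, some $q$th root $y$ of $x$ is $1$ modulo $\mathfrak P_\sigma$. Then $\sigma(y)/y\in\mu_q$ is also $1$ modulo $\mathfrak P_\sigma$, so it equals $1$. Thus each $\sigma$ fixes one, and hence every, $q$th root of $x$. So $x=y^q$ with $y\in K_0$.

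Let $\sigma\in\Gal(K_0/k)$ act on $\mu_q$ as the $c$th power. Every element of this abelian Galois group multiplies $y^c$ and $\sigma(y)$ by the same root of unity. So $y^c/\sigma(y)\in k$, and its $q$th power is $x^{c-1}$. The greatest common divisor of $q$ and all the integers $c-1$ is $|\mu_q\cap k|=w$. Hence $x^w$ is a $q$th power in $k$, and $x=\zeta z^r$ with $z\in\OO^\times$ and $\zeta$ a root of unity. Finally $\zeta\equiv1\bmod3$, which forces $\zeta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Borel}]
Let $S$ be virtually solvable. A finite union of closed cosets is closed, so we may pass to a finite index subgroup. By the Lie--Kolchin theorem we may then assume that $S$ preserves a full flag in $\overline\Q{}^d$. Finitely generated ideals in the ring $\overline\Z$ of all algebraic integers are principal, so $\overline\Z{}^d$ has a basis adapted to this flag. After enlarging $k$ and conjugating in $\GL(d;\OO)$, we may assume that $S$ lies in the closed group $T_0$ of upper triangular matrices.

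Reading off the diagonal, and then each superdiagonal in turn, gives a chain of closed subgroups $T_0>T_1>\dots>T_d=1$. Here $T_{j+1}$ is the kernel of a continuous homomorphism $T_j\to A_j$, with $A_0=(\OO^\times)^d$ and $A_j=\OO^{d-j}$ for $j\geq1$. In each finitely generated abelian group $A_j$, the subgroup of $r$th powers is open for every $r$. This is Lemma \ref{L:Units} for $j=0$, and it is clear for the additive groups. So every subgroup of $A_j$ is an intersection of open subgroups, and is closed. By Lemma \ref{L:Ext} and descending induction, every subgroup of $T_0$ is closed.

A closed subgroup is an intersection of finite index subgroups of $\GL(d;\OO)$. Intersecting these with $\mathbf G(\OO)$ gives the last assertion.
\end{proof}

\section{Examples}\label{S:Examples}

\subsection{The complex obstruction}

For $X=\C$, condition (b) is a real restriction. The groups below are explicit versions of the central products with holonomy $C_{12}$ in \cite[Ch.~6]{M06}.

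\begin{prop}
For each $n\ge3$, infinitely many AB-groups modelled on $\mathfrak N_{2n-1}(\C)$ are not arithmetically admissible.
\end{prop}

\begin{proof}
Let $\Sigma=\Z[\zeta_3]\oplus\Z[i]^{n-2}\subset W$ and $A=\operatorname{diag}(\zeta_3,i,1,\dots,1)$. For $j\geq1$, set
\[ h(\xi,\eta)=144j\Big(\tfrac2{\sqrt3}\,\bar\xi_1\eta_1+\sum_{l\ge2}\bar\xi_l\eta_l\Big),\qquad
\Ga_j=\{(\xi,it)A^t:\xi\in\Sigma,\ t\in\Z\}. \]
The map $A$ has order $12$ and preserves $h$ and $\Sigma$, and $\Ima h(\Sigma,\Sigma)=144j\,i\Z$. So $\Ga_j$ is a group, and $t\bmod144$ is a homomorphism on it. If $\gamma=(\xi,it)A^t$ has finite order, then $\gamma^{12}\in N$ is trivial. This gives $12\mid t$, so $\gamma\in N$ and $\gamma=1$. Thus $\Ga_j$ is an AB-group.

In any AB-group the intersection with $N$ is the Fitting subgroup \cite[Ch.~2]{Dek}, so it is preserved by isomorphisms. Here it is $\Sigma\oplus12i\Z$, and its commutator subgroup has index $24j$ in its center. So the groups $\Ga_j$ are pairwise nonisomorphic.

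Suppose that $\Ga_j$ is $D$--arithmetic. Dividing the Fitting subgroup by its center identifies $W_\Q$ with $\Sigma\otimes\Q$, and the element $(0,i)A$ acts on it by $A$. This element commutes with the center, so its action is $D$--linear. The kernels of $A^2+A+1$ and $A^2+1$ have dimension two over $\Q$, and so are $D$--lines. Hence $D$ contains roots of unity of orders $3$ and $4$, which no quadratic field does.
\end{proof}

\subsection{The quaternionic case}

The quaternionic examples in \cite[\S6.1--6.2]{M06} all start from an AB-group modelled on $\mathfrak N_7(\HH)$ whose holonomy $C_5$ acts trivially on the center. There is no such group. An element of $M$ that acts trivially on the center is left multiplication by a unit quaternion on $W=\HH$. If it has order five, its real trace is $4\cos(2\pi/5)$ or $4\cos(4\pi/5)$. Both numbers are irrational, so it cannot preserve the $\Q$--form $W_\Ga$.

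\end{document}
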